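# Transportation Distances for Empirical Measures of $s$-Concave Distributions in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the expected transportation cost $\mathbb EW_p^p(\mu_n,\mu)$ between a distribution $\mu$ on $\mathbb R^d$ and its empirical measure, for all $n$, all $1<p<\infty$, and every $s$-concave density with $s\ge-1/(d-1)$. The answer is a single formula in the quantiles of the distances $|X-x|$, and no logarithmic factor is lost. The lower bound holds for every probability measure. The upper bound holds under an isoperimetric condition on balls, which replaces the Csörgő–Révész condition and is satisfied on the line by all bi-$s^*$-concave distributions. For $s$-concave densities and $p\le2$ the constants depend on $p$ only. In particular, $n\,\mathbb EW_2^2(\mu_n,\mu)$ is within absolute constant factors of $\mathbb E\sum_{k\le n}\min_{i\le k}|X_{k+1}-X_i|^2$.

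## 1. Introduction

Shape constraints often give the regularity needed to describe an empirical distribution accurately, even far out in the tails. Dümbgen, Kolesnyk and Wilke (2017) introduced the bi-log-concave distribution functions, and Laha, Miao and Wellner (2021) extended them to the bi-$s^*$-concave classes, which allow heavy tails. The latter authors showed that these classes contain the distributions with $s$-concave densities, $s>-1$. They also showed that the Csörgő–Révész constant
$$\operatorname*{ess\,sup}\ F(1-F)\,|f'|/f^2$$
of a bi-$s^*$-concave $F$ is at most $1-s^*$.

As they point out, this constant governs quantile processes and transportation distances on $\mathbb R$; see Csörgő and Révész (1978) and del Barrio, Giné and Utzet (2005). On the line the theory is precise enough to treat each distribution individually. Bobkov and Ledoux (2019) proved, for every log-concave density on $\mathbb R$ and $n\geq2$, that
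$$\mathbb EW_2^2(\mu_n,\mu)\asymp\frac1n\int_{1/(n+1)}^{n/(n+1)}\frac{u(1-u)}{f^2(F^{-1}(u))}\,du. \tag{1}$$

Much less is known when $d\ge2$. General bounds in terms of moments or covering numbers (Fournier and Guillin, 2015; Weed and Bach, 2019) need not give the right order for a given $\mu$. Exact orders have been found one family at a time.

For the uniform distribution on a square, Ajtai, Komlós and Tusnády (1984) found the rate $(\log n/n)^{p/2}$. See Ambrosio, Stra and Trevisan (2019) and Armegioiu et al. (2026) for exact asymptotics. Gaussian samples were studied by Ledoux (2017), Talagrand (2018), and Ledoux and Zhu (2021). The closest result to ours is due to Caglioti, Goldman, Pieroni and Trevisan (2024). They obtain the rates for all $p$ and $d$, with information on the constants when $p\le d$, for radial densities $e^{-V(|x|)}$ with $V'(t)\asymp t^{q-1}$. To our knowledge no counterpart of (1) has been available, even for log-concave densities in the plane.

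Here we give such a counterpart in every dimension, for heavy tails as well as light ones. Two substitutions are needed. The quantile function of $X$ is replaced by the quantile functions of the distances $|X-x|$. The Csörgő–Révész constant is replaced by an isoperimetric constant for balls. No symmetry, smoothness or doubling property is assumed.

Section 2 defines these two objects and relates them to the shape-constrained classes. Section 3 states the main theorem, and Section 4 derives explicit rates from it. Section 5 lists what remains open. All proofs are in Section 6.

We use the following notation. The vectors $X_1,X_2,\dots$ are independent with law $\mu$, and $\mu_n\equiv n^{-1}\sum_{i\le n}\delta_{X_i}$. The cost $W_p^p(\nu,\nu')$ is the infimum of $\int|x-y|^p\,d\pi$ over couplings $\pi$ of $\nu$ and $\nu'$, where $|\cdot|$ is the Euclidean norm. Balls $B=B(x,r)$ are open, $\lambda B\equiv B(x,\lambda r)$, and $\mu^B\equiv\mu(\cdot\cap B)/\mu(B)$. We write $\|\cdot\|_t$ for the norm of $L^t(\mu)$, and $a\asymp b$ when $a/b$ lies between two positive constants.

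## 2. Definitions, Examples, and First Properties

**Definition 1.** For a probability measure $\mu$ on $\mathbb R^d$, the *distance quantile function* at $x$ is
$$Q_x(u)\equiv\sup\{r\ge0:\mu(B(x,r))\le u\},\qquad 0<u<1.$$
The *matching radius* at $x$ is
$$R_n(x)\equiv\Big(\frac1n\sum_{k=2}^{n+1}Q_x(1/k)^2\Big)^{1/2}.$$

The map $x\mapsto Q_x(u)$ is 1-Lipschitz. Since two balls of mass greater than $1/2$ must meet,
$$|x-y|\le Q_x(1/2)+Q_y(1/2). \tag{2}$$

**Definition 2.** Suppose $\mu$ has a density. Its *local isoperimetric constant* $\Gamma(\mu)$ is the smallest $\Gamma\in[1,\infty]$ such that
$$\inf_{c\in\mathbb R}\int_B|g-c|\,d\mu\le\Gamma r\int_B|\nabla g|\,d\mu$$
for every ball $B=B(x,r)$ and every $g\in C^1(\mathbb R^d)$.

A density $f$ with convex support is $s$-concave if $f^s$ is convex ($s<0$), $\log f$ is concave ($s=0$), or $f^s$ is concave on the support ($s>0$). These classes grow as $s$ decreases. The range $s\ge-1/d$ gives the convex measures of Borell (1975).

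**Proposition 1.**

(i) If $d=1$ and $\mu$ has a non-degenerate bi-$s^*$-concave distribution function, then $\Gamma(\mu)\le2e\max\{1,1-s^*\}$.

(ii) If $\mu$ has an $s$-concave density with $s\ge-1/(d-1)$, then $\Gamma(\mu)\le2$. For $d=1$ this holds for every unimodal density.

(iii) If $0<c_1\le d\mu'/d\mu\le c_2$, then $\Gamma(\mu')\le(c_2/c_1)\Gamma(\mu)$.

**Example 1** (Log-concave). All log-concave densities have $\Gamma\le2$. This includes Gaussian densities with arbitrary covariance and uniform densities on convex bodies.

**Example 2** (Student-$t$, mixtures, stable laws). The density proportional to $(1+|x|^2/a)^{-(d+a)/2}$, $a>0$, is $s$-concave with $s=-1/(d+a)$. By (iii), $\Gamma<\infty$ whenever
$$f(x)\asymp(1+|x|)^{-d-a}. \tag{3}$$
This covers finite mixtures of shifted Student densities, which may be multimodal. It also covers the rotation-invariant stable laws of index $a<2$ (Blumenthal and Getoor, 1960).

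**Example 3** (A gap in the support). Let $\mu$ be uniform on $[0,1]\cup[2,3]$. Then $\Gamma(\mu)=\infty$. Here $\int R_n^p\,d\mu\asymp n^{-p/2}$, whereas $\mathbb EW_p^p(\mu_n,\mu)\ge cn^{-1/2}$, because mass of order $n^{-1/2}$ must cross the gap.

## 3. Main Theoretical Results

**Theorem 2.** Let $1<p<\infty$, $d\ge1$ and $n\ge1$.

(i) For every probability measure $\mu$ on $\mathbb R^d$,
$$\mathbb EW_p^p(\mu_n,\mu)\ge c\int R_n^p\,d\mu,$$
where $c>0$ depends only on $p$.

(ii) If $\mu$ has a density and $\Gamma(\mu)<\infty$, then
$$\mathbb EW_p^p(\mu_n,\mu)\le C\,\Gamma(\mu)^p\int R_n^p\,d\mu,$$
where $C$ depends only on $p$ when $p\le2$, and only on $p$ and $d$ when $p>2$.

In particular, for every $s$-concave density with $s\ge-1/(d-1)$,
$$\mathbb EW_p^p(\mu_n,\mu)\asymp\int\Big(\frac1n\sum_{k=2}^{n+1}Q_x(1/k)^2\Big)^{p/2}d\mu(x), \tag{4}$$
with constants independent of $n$, of $s$ and of the density.

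**Remark 1.** For the uniform distribution on a cube, $Q_x(1/k)\asymp k^{-1/d}$. So $R_n^2$ is of order $1/n$, $(\log n)/n$ and $n^{-2/d}$ for $d=1$, $d=2$ and $d\ge3$ respectively. The logarithm of Ajtai, Komlós and Tusnády appears as the harmonic series, and part (i) extends their lower bound, for $p>1$, to arbitrary measures.

**Remark 2.** By Proposition 1(i), (4) also holds for all bi-$s^*$-concave distributions, with an upper constant depending on $s^*$. Example 3 shows that part (ii) requires some hypothesis.

For $p=2$ the formula has a simple probabilistic form. Let
$$\Delta_k\equiv\min_{i\le k}|X_{k+1}-X_i|$$
be the distance from a new observation to the nearest earlier one. These are the edge lengths of the on-line nearest-neighbor graph; see Steele (1989).

**Corollary 3.** There are absolute constants $c,C>0$ such that, in every dimension and for every $n$,
$$\frac cn\sum_{k=1}^n\mathbb E\Delta_k^2\le\mathbb EW_2^2(\mu_n,\mu)\le\frac{C\,\Gamma(\mu)^2}n\sum_{k=1}^n\mathbb E\Delta_k^2.$$
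The first inequality holds for every $\mu$, and the second for every $\mu$ with a density.

**Remark 3.** Over all the classes of Proposition 1(ii) at once, the statistic $n^{-1}\sum_{k\le n}\Delta_k^2$ thus has expectation within absolute factors of the risk of $\mu_n$. It requires no knowledge of $s$ and no tuning parameter.

## 4. Explicit rates for $s$-concave distributions

In this section the constants may depend on $\mu$ and $p$.

### 4.1 Log-concave densities

The exponent $p=d$ is the critical one for Gaussian samples. At this exponent the rate for any log-concave density is determined by the volume of one level set.

**Corollary 4.** Let $f$ be a log-concave density on $\mathbb R^d$, $d\ge2$. For all large $n$,
$$\mathbb EW_d^d(\mu_n,\mu)\asymp\frac{\operatorname{vol}\{f\ge1/n\}}n\times\begin{cases}\log n,&d=2,\\1,&d\ge3.\end{cases}$$

Table 1 gives some product distributions in the plane. The first and third rows recover the theorems of Ajtai, Komlós and Tusnády and of Ledoux and Talagrand.

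**Table 1.** Order of $n\,\mathbb EW_2^2(\mu_n,\mu)$ when $d=2$.

| First coordinate | Second coordinate | Order |
|---|---|---|
| uniform | uniform | $\log n$ |
| Gaussian | uniform | $(\log n)^{3/2}$ |
| Gaussian | Gaussian | $(\log n)^2$ |
| Gaussian | exponential | $(\log n)^{5/2}$ |
| exponential | exponential | $(\log n)^3$ |

### 4.2 Polynomial tails

Put $\bar d\equiv\max\{d,2\}$. Let $L(t)\equiv\log(et)$ if $d=2$, and $L(t)\equiv1$ otherwise.

**Corollary 5.** Suppose (3) holds and $1<p<a$. Define $p_0$ by $1/p_0=1/a+1/\bar d$. Then for $n\ge2$,
$$\mathbb EW_p^p(\mu_n,\mu)\asymp\begin{cases}n^{-p/\bar d}L(n)^{p/2},&p<p_0,\\ n^{-p/\bar d}L(n)^{p/2}\log n,&p=p_0,\\ n^{-1+p/a},&p>p_0.\end{cases}$$

## 5. Summary and further problems

We have obtained:

- a lower bound for $\mathbb EW_p^p(\mu_n,\mu)$, $1<p<\infty$, valid for every distribution;
- a matching upper bound under a condition shared by the bi-$s^*$-concave distributions on $\mathbb R$ and the $s$-concave densities on $\mathbb R^d$ with $s\ge-1/(d-1)$;
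- explicit rates for all log-concave densities at $p=d$, and for densities with polynomial tails.

The following questions are left open.

- Does (4) hold for $p=1$? Both halves of our proof use $p>1$.
- Can the constant in Theorem 2(ii) be made independent of $d$ when $p>2$? The dimension enters only through a maximal inequality.
- For a fixed log-concave $\mu$, does the ratio of the two sides of (4) converge?

## 6. Proofs

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $p$. We use two known inequalities.

*Rosenthal's inequality* (see Pinelis, 1994). If $\xi_i$ are i.i.d. integrable vectors in a Euclidean space and $t\ge2$, then, with $C_t$ independent of the dimension,
$$\mathbb E\Big|\frac1n\sum_{i\le n}(\xi_i-\mathbb E\xi_i)\Big|^t\le C_t\Big\{\big(n^{-1}\mathbb E|\xi_1|^2\big)^{t/2}+n^{1-t}\,\mathbb E|\xi_1|^t\Big\}. \tag{5}$$

*Móricz's inequality* (Móricz, 1976). Let $Y_0=0,Y_1,\dots,Y_N$ be real random variables, $t>2$ and $a_j\ge0$. If $\mathbb E|Y_j-Y_i|^t\le(a_{i+1}+\dots+a_j)^{t/2}$ for all $i<j$, then $\mathbb E\max_j|Y_j|^t\le C_t(\sum_ja_j)^{t/2}$.

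### 6.1 Reductions and notation

If $\mu$ has no $p$-th moment, then $W_p(\mu_n,\mu)=\infty$, and $\int R_n^p\,d\mu=\infty$ by (2). So we assume that this moment is finite.

We may also assume in part (i) that $\mu$ has a density. Indeed, add to each $X_i$ an independent vector uniform on $B(0,\varepsilon)$. This changes both $W_p(\mu_n,\mu)$ and $\|R_n\|_p$ by at most $2\varepsilon$, and we can let $\varepsilon\to0$. When $\mu$ has a density, $B(x,Q_x(u))$ has mass exactly $u$.

Fix $A\equiv1600$ and let $M$ satisfy $A^M\le n<A^{M+1}$. For $0\le m\le M$ put
$$u_m\equiv\tfrac12A^{-m},\qquad r_m(x)\equiv Q_x(u_m),\qquad B_m(x)\equiv B(x,r_m(x)),$$
$$b_m\equiv(A^m/n)^{1/2}r_m,\qquad S_m\equiv\Big(\sum_{k\le m}b_k^2\Big)^{1/2},\qquad S\equiv S_M.$$
Each $r_m$ is positive, 1-Lipschitz, and tends to infinity as $|x|\to\infty$.

We have $Q_x(1/k)\le r_m(x)$ for $2A^m\le k<2A^{m+1}$, and $Q_x(1/k)\ge r_m(x)$ for $A^{m-1}+1<k\le A^m+1$. Summing over these blocks gives $S^2/2\le R_n^2\le2AS^2$. It therefore suffices to prove Theorem 2 with $S$ in place of $R_n$. We also note that
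$$|S_m(x)-S_m(y)|\le(2A^m/n)^{1/2}|x-y|,\qquad S_m\le CS_{m-1},\qquad b_M\le r_M\le CS. \tag{6}$$

### 6.2 Proof of Theorem 2(i)

As in Ajtai, Komlós and Tusnády (1984), we test $\mu_n-\mu$ against a sum of bumps with data-dependent coefficients. We place the bumps only on balls where $\mu$ happens to be doubling. Let $q\equiv p/(p-1)$.

*Step 1: the relevant scales.* For $0\le m<M$ let $E_m\equiv\{r_{m+1}\le r_m/20\}$. Outside $E_m$ we have $b_m\le b_{m+1}/2$. Summing the inequalities $b_m^2\le b_m^21_{E_m}+b_{m+1}^2/4$ gives
$$\tfrac34S^2\le b_M^2+\sum_{m<M}b_m^21_{E_m}.$$

The ball $B_M(x)$ contains no observation with probability $(1-u_M)^n\ge c$. Any coupling moves $x$ at least as far as the nearest observation, so $\mathbb EW_p^p(\mu_n,\mu)\ge c\|b_M\|_p^p$. It remains to prove
$$\Big\|\Big(\sum_{m<M}b_m^21_{E_m}\Big)^{1/2}\Big\|_p\le C\big(\mathbb EW_p^p(\mu_n,\mu)\big)^{1/p}. \tag{7}$$

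Let $\mathcal K_m$ be a maximal disjoint family among the balls $B(z,r_m(z)/10)$, $z\in E_m$. For $K\in\mathcal K_m$ write $z_K$ for its center, $\ell_K$ for its radius, and $m(K)=m$ for its level. Then
$$\mu(\tfrac12K)\ge u_{m+1},\qquad\mu(10K)=u_m, \tag{8}$$
so $\mathcal K_m$ is finite.

If $x\in E_m$, maximality gives $K\in\mathcal K_m$ with
$$|x-z_K|<\ell_K+r_m(x)/10\le2\ell_K+|x-z_K|/10,$$
and hence $x\in3K$. So we can partition $E_m$ into Borel sets $E_K\subset3K$, $K\in\mathcal K_m$. On $E_K$ we have $r_m\le13\ell_K$.

If $K$ and $K'$ share a point $y$ and $m(K')>m(K)=m$, then $9\ell_{K'}\le r_{m(K')}(y)\le r_{m+1}(y)\le\frac32\ell_K$. Thus
$$\ell_{K'}\le\ell_K/6. \tag{9}$$

*Step 2: the test function.* Let $\phi_K(x)\equiv(1-|x-z_K|^2/\ell_K^2)_+^2$. Then $|\nabla\phi_K|\le2/\ell_K$, and $\nabla\phi_K$ is Lipschitz with constant $8/\ell_K^2$. Given numbers $\theta_K\ge0$, define
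$$\eta_K\equiv(nA^{m(K)})^{1/2}\int\phi_K\,d(\mu_n-\mu),\qquad g\equiv\sum_K\theta_K\eta_K\ell_K\phi_K,\qquad\theta\equiv\Big(\sum_K\theta_K^21_K\Big)^{1/2}.$$
Since $\mu(K)\le1/2$, the variance of $\phi_K(X_1)$ is at least $\frac12\int\phi_K^2\,d\mu$. By (8), $\mathbb E\eta_K^2\ge c$. Therefore
$$\mathbb E\int g\,d(\mu_n-\mu)\ge c\sum_K\theta_K\ell_K(nA^{m(K)})^{-1/2}. \tag{10}$$

Next put
$$H(x)\equiv\max_j\Big|\sum_{m(K)\le j}\theta_K\eta_K\ell_K\nabla\phi_K(x)\Big|,\qquad I(x)\equiv\max_K\theta_K|\eta_K|1_K(x).$$
We claim the following pointwise inequality, of the type used by Hajłasz (1996):
$$|g(y)-g(x)|\le C|x-y|\,\{H(x)+I(x)+I(y)\}. \tag{11}$$

Let $\delta=|x-y|$. Only balls containing $x$ or $y$ contribute. If $\ell_K\le\delta$, bound $\ell_K|\phi_K(y)-\phi_K(x)|$ by $\ell_K$. If $\ell_K>\delta$, replace $\ell_K(\phi_K(y)-\phi_K(x))$ by $\ell_K\nabla\phi_K(x)\cdot(y-x)$, with error at most $4\delta^2/\ell_K$. By (9), these bounds and errors contribute at most $C\delta\{I(x)+I(y)\}$ in total.

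The remaining linear terms come from the balls that contain $x$ and have $\ell_K>\delta$. By (9), these are exactly the balls containing $x$ up to some level $j$. Their sum is at most $\delta H(x)$ in absolute value, which proves (11).

*Step 3: moments of $H$ and $I$.* Take balls $K_j$ of distinct levels $m_j$ and vectors $c_j$. Then
$$\sum_jc_j\eta_{K_j}=\sqrt n\int\psi\,d(\mu_n-\mu),\qquad\psi\equiv\sum_jc_jA^{m_j/2}\phi_{K_j}.$$
By (8) and $A^M\le n$,
$$\int|\psi|^2d\mu\le\sum_{i,j}|c_i||c_j|A^{-|m_i-m_j|/2}\le C\sum_j|c_j|^2,\qquad\sup|\psi|^2\le Cn\sum_j|c_j|^2.$$
With $t\equiv\max\{q,3\}$, inequality (5) yields
$$\mathbb E\Big|\sum_jc_j\eta_{K_j}\Big|^t\le C\Big(\sum_j|c_j|^2\Big)^{t/2}. \tag{12}$$

Fix $x$. It lies in at most one ball of each level. Apply Móricz's inequality to the norms of the partial sums defining $H(x)$, whose increments are controlled by (12). This gives $\mathbb EH(x)^t\le C\theta(x)^t$. Also $\mathbb EI(x)^t\le C\sum_{K\ni x}\theta_K^t\le C\theta(x)^t$. Hence $\mathbb E\int(H+I)^q\,d\mu\le C\|\theta\|_q^q$.

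Now replace $X_1$ by an independent copy in the definition of the $\eta_K$, and call the resulting function $I'$. Each $\eta_K$ changes by at most $(A^{m(K)}/n)^{1/2}\le1$, so $I\le I'+\theta$. Since $I'$ is independent of $X_1$,
$$\mathbb E\int I^q\,d\mu_n=\mathbb EI(X_1)^q\le C\|\theta\|_q^q.$$

Integrate (11) against an optimal coupling, with $x$ distributed as $\mu$ and $y$ as $\mu_n$. Hölder's inequality and (10) give
$$\sum_K\theta_K\ell_K(nA^{m(K)})^{-1/2}\le C\|\theta\|_q\big(\mathbb EW_p^p(\mu_n,\mu)\big)^{1/p}. \tag{13}$$

*Step 4: duality.* Let $h_m\ge0$ satisfy $\|(\sum h_m^2)^{1/2}\|_q\le1$. For $K\in\mathcal K_m$ choose $\theta_K\equiv A^m\int_{E_K}h_m\,d\mu$. The left side of (13) is then at least $\frac1{13}\int\sum_mb_m1_{E_m}h_m\,d\mu$. So (7) follows by duality once we show that $\|\theta\|_q\le C$.

We use an argument of Stein (1970). We have $\theta^2=\sum_m(T_mh_m)^2$, where $T_m$ and its adjoint are
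$$T_mh\equiv\sum_{K\in\mathcal K_m}1_KA^m\int_{E_K}h\,d\mu,\qquad T_m^*h=\sum_{K\in\mathcal K_m}1_{E_K}A^m\int_Kh\,d\mu.$$
Both are dominated by
$$\mathcal Nh\equiv\max_K1_{3K}A^{m(K)}\int_{3K}|h|\,d\mu.$$
By (8), $\mu(9K)\le A^{-m(K)}$. So $\mathcal N$ is a contraction on $L^\infty$, and the finite Vitali covering lemma gives $\mu(\mathcal Nh>\lambda)\le\|h\|_1/\lambda$. By interpolation $\mathcal N$ is bounded on $L^r(\mu)$ for $r>1$, with a bound depending only on $r$.

Since $(T_mh)^2\le T_m(h^2)$, every $\chi\ge0$ satisfies
$$\int\sum_m(T_mh_m)^2\chi\,d\mu\le\int\sum_mh_m^2\,\mathcal N\chi\,d\mu.$$
Thus $(h_m)\mapsto(T_mh_m)$ is bounded on $L^r(\mu;\ell^2)$ for $2\le r<\infty$. The same holds for $(T_m^*)$, and taking adjoints covers $1<r\le2$. Hence $\|\theta\|_q\le C$. $\square$

### 6.3 Proof of Theorem 2(ii)

Write $\Gamma=\Gamma(\mu)$. We say that a vector field $w\in L^1(\mu;\mathbb R^d)$ *carries $\nu$ to $\nu'$* if
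$$\int g\,d(\nu'-\nu)=\int\nabla g\cdot w\,d\mu\qquad\text{for all }g\in C_c^\infty(\mathbb R^d).$$
Bounding $W_p$ through such fields is the method of Peyre (2018), Ledoux (2017), and Ambrosio, Stra and Trevisan (2019). The absorption step in the next lemma is as in Goldman, Huesmann and Otto (2021).

**Lemma 6.** If $w$ carries $\nu$ to $\nu'$, two probability measures with finite $p$-th moments, then
$$W_p(\mu_n,\mu)\le C\{W_p(\mu_n,\nu)+\|w\|_p+W_p(\nu',\mu)\}.$$

*Proof.* The curve $\lambda_t=\frac12(\mu+(1-t)\nu+t\nu')$ solves the continuity equation with velocity $w\,d(\mu/2)/d\lambda_t$. Since $\lambda_t\ge\mu/2$, this velocity has $L^p(\lambda_t)$-norm at most $2^{-1/p}\|w\|_p$. The $W_p$-length of such a curve is at most the time integral of that norm (Ambrosio, Gigli and Savaré, 2008, Theorem 8.3.1).

Mixing two measures half and half with a common third measure multiplies their distance by at most $2^{-1/p}$. The triangle inequality along $\mu_n,\ \frac12(\mu_n+\mu),\ \lambda_0,\ \lambda_1,\ \mu$ therefore gives
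$$W_p(\mu_n,\mu)\le2^{-1/p}\{W_p(\mu_n,\mu)+W_p(\mu_n,\nu)+\|w\|_p+W_p(\nu',\mu)\}.$$
Now move the first term to the left. $\square$

**Lemma 7.** Let $D$ be a ball of radius $r$.

(a) If $B\subset D$ is a ball of positive mass, some field $w$ with $|w|\le\Gamma r1_D/\mu(B)$ carries $\mu^B$ to $\mu^D$.

(b) If $B,B'\subset D$ are balls of mass at least $u>0$, some field $w$ with $|w|\le4\Gamma r\tau/u$ carries $\mu^B$ to $\mu^{B'}$. Here $0\le\tau\le1_D$, and $\int\tau^t\,d\mu\le C_tu$ for every $t>1$.

*Proof.* (a) The measure $\mu^D-\mu^B$ has total mass zero and $\mu$-density bounded by $1_D/\mu(B)$. By Definition 2,
$$\Big|\int g\,d(\mu^D-\mu^B)\Big|\le\frac{\Gamma r}{\mu(B)}\int_D|\nabla g|\,d\mu.$$
Apply the Hahn–Banach theorem to the subspace of gradients in $L^1(D,\mu;\mathbb R^d)$.

(b) Interpolating centers and radii linearly gives an increasing family of balls from $B$ to $D$, along which the mass is continuous. Select from it $B=D_0\subset\dots\subset D_k=D$ with $\mu(D_i)=2^i\mu(B)$ for $i<k$ and $\mu(D_k)\le2\mu(D_{k-1})$.

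By (a), $\mu^B$ is carried to $\mu^D$ by a field bounded by $\Gamma r\omega$, where $\omega\equiv\sum_{i<k}1_{D_{i+1}}/\mu(D_i)$. Summing geometric series gives $\omega\le2/u$ and $\|\omega\|_t\le C_tu^{1/t-1}$. Do the same for $B'$, subtract the two fields, and put $\tau=u(\omega+\omega')/4$. $\square$

*The scheme.* To each $x$ we will attach a probability measure $\nu_x$, supported within distance $CS(x)$ of $x$, and a field $v_x$ carrying $\nu_x$ to a measure that does not depend on $x$. The pair $(\nu_x,v_x)$ will be constant on the sets of a countable Borel partition. Then
$$w\equiv\frac1n\sum_{i\le n}(v_{X_i}-\mathbb Ev_{X_i})$$
carries $\nu\equiv n^{-1}\sum_i\nu_{X_i}$ to $\nu'\equiv\mathbb E\nu$. Both $\mathbb EW_p^p(\mu_n,\nu)$ and $W_p^p(\nu',\mu)$ are at most $C\|S\|_p^p$. By Lemma 6 it suffices to arrange that
$$\mathbb E\|w\|_p^p\le C\Gamma^p\|S\|_p^p. \tag{14}$$

#### The case $1<p\le2$

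We will twice use the following bound, valid for $t_j>0$ by comparison with an integral:
$$\sum_jt_j(t_1+\dots+t_j)^{p/2-1}\le\frac2p\Big(\sum_jt_j\Big)^{p/2}. \tag{15}$$

*Step 1: nets.* We use a greedy selection as in Mettu and Plaxton (2003). Fix $m$ and let $\Omega_0=\mathbb R^d$. As long as the closed set $\Omega_{i-1}$ is nonempty, let $z_i$ minimize $r_m$ on it, and put
$$\Omega_i\equiv\{x\in\Omega_{i-1}:|x-z_i|\ge3r_m(x)\}.$$
The radii $r_m(z_i)$ are nondecreasing, so the balls $B_m(z_i)$ are disjoint. Each has mass $u_m$, so the process stops.

Let $Z_m$ be the set of selected points, and put $\pi_mx\equiv z_i$ for $x\in\Omega_{i-1}\setminus\Omega_i$. Then $\pi_m$ fixes $Z_m$, and
$$|x-\pi_mx|<3r_m(x),\qquad r_m(\pi_mx)\le r_m(x). \tag{16}$$
By (2), $Z_0$ is a single point. Moreover,
$$r_m(y)\ge r_m(z)/2\qquad\text{for }z\in Z_m,\ y\in B_m(z). \tag{17}$$
Otherwise (16) would show that $\pi_my$ was selected before $z$ and that $|z-\pi_my|<3r_m(z)$, which is impossible.

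*Step 2: a tree of balls.* For $1\le m\le M$ and $z\in Z_m$, join $B_m(z)$ to $B_{m-1}(\pi_{m-1}z)$ by an edge $e=(z,m)$. This gives a tree rooted at the ball of level $0$. Put $\beta_e\equiv b_{m-1}(z)$.

By (16) both balls lie in $4B_{m-1}(z)$. Lemma 7(b) gives a field $w_e$ carrying the conditional measure on the first ball to that on the second, with
$$|w_e|\le C\Gamma\sqrt n\,\beta_eA^{m/2}\tau_e,\qquad0\le\tau_e\le1_{4B_{m-1}(z)},\qquad\int\tau_e^t\,d\mu\le C_tA^{-m}\quad(t>1). \tag{18}$$
Let $\nu_x\equiv\mu^{B_M(\pi_Mx)}$, which is supported within distance $4r_M(x)\le CS(x)$ of $x$. Let $v_x$ be the sum of the $w_e$ along the path from this ball to the root.

Let $\sigma_e^2$ be the sum of $\beta_{e'}^2$ over $e'=e$ and all edges $e'$ between $e$ and the root. We claim that
$$\sigma_e\le2S_l(x)\qquad\text{for }x\in\mathbb R^d\text{ and }e=(\pi_lx,l). \tag{19}$$
Put $y_l=\pi_lx$ and $y_{m-1}=\pi_{m-1}y_m$. By (16),
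$$|x-y_l|\le3r_l(x),\qquad|x-y_{m-1}|\le4|x-y_m|+3r_{m-1}(x).$$
Hence $r_{m-1}(y_m)\le r_{m-1}(x)+|x-y_m|\le\sum_{k=m-1}^l4^{k-m+1}r_k(x)$. As $\sqrt A=40$, this reads
$$b_{m-1}(y_m)\le\sum_{k=m-1}^l10^{-(k-m+1)}b_k(x).$$
Young's convolution inequality gives (19). Taking $x=z$ and using (6), we also get
$$\sigma_e\le CS_{m-1}(z)\qquad\text{for }e=(z,m). \tag{20}$$

*Step 3: a majorant.* Call $e=(z,m)$ *major* if $\beta_e>S_{m-1}(z)/12$. Define
$$G\equiv\max\Big\{S,\ \max_{e\text{ major}}\beta_e\tau_e\Big\}.$$
We show that
$$G\ge c\,\sigma_e\tau_e\ \text{ for every edge }e,\qquad\|G\|_p\le C\|S\|_p. \tag{21}$$

For a major edge the first bound follows from (20). For any other edge, (6) and (20) show that on $4B_{m-1}(z)$,
$$S\ge S_{m-1}(z)-4\sqrt2\,\beta_e\ge S_{m-1}(z)/2\ge c\,\sigma_e.$$

For the second bound, (18) with $t=p$ gives
$$\|G\|_p^p\le\|S\|_p^p+C\sum_{e=(z,m)\text{ major}}\beta_e^p\,\mu(B_m(z)).$$
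Let $e=(z,m)$ be major and $y\in B_m(z)$. By (17), $|y-z|\le\min\{r_k(z),2r_k(y)\}$ for all $k\le m$. So $r_k(y)\le2r_k(z)$ and $r_k(z)\le3r_k(y)$. It follows that $\beta_e\le3b_{m-1}(y)$ and $S_{m-1}(y)\le24\beta_e$. Since $p\le2$,
$$\beta_e^p\le Cb_{m-1}(y)^2S_{m-1}(y)^{p-2}.$$
Integrate over the disjoint balls $B_m(z)$, sum over $m$, and apply (15). This proves (21).

*Step 4: a weighted second moment.* By (18) and (21), an edge of level $m$ satisfies
$$|w_e|\,G^{p/2-1}\le C\Gamma\sqrt n\,\beta_e\sigma_e^{p/2-1}\cdot A^{m/2}\tau_e^{p/2}.$$
Fix $t\in(2/p,2)$. For edges $e,e'$ of levels $m\ge m'$, Hölder's inequality with exponents $t$ and $t/(t-1)$, together with (18), gives
$$A^{(m+m')/2}\int\tau_e^{p/2}\tau_{e'}^{p/2}\,d\mu\le CA^{-(m-m')(1/t-1/2)}.$$
The path defining $v_x$ has one edge at each level. Expanding the square, and then using (15) and (19), we obtain
$$\frac1n\int|v_x|^2G^{p-2}\,d\mu\le C\Gamma^2\sum_{e\text{ on the path}}\beta_e^2\sigma_e^{p-2}\le C\Gamma^2S(x)^p.$$
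By independence, $\mathbb E|w(y)|^2\le n^{-1}\int|v_x(y)|^2\,d\mu(x)$. Hölder's inequality and (21) now yield
$$\mathbb E\|w\|_p^p\le\Big(\mathbb E\int|w|^2G^{p-2}\,d\mu\Big)^{p/2}\Big(\int G^p\,d\mu\Big)^{1-p/2}\le C\Gamma^p\|S\|_p^p.$$
This is (14).

#### The case $p>2$

Let $D_0(x)\equiv\mathbb R^d$ and $D_m(x)\equiv B(x,Q_x(A^{-m}))$ for $1\le m\le M$, so that $\mu(D_m(x))=A^{-m}$. To avoid questions of measurable selection, let $\hat x$ be the first point of a fixed dense sequence such that
$$|x-\hat x|\le r_M(x),\qquad2|x-\hat x|\le Q_x(A^{-m})-r_m(x)\quad(1\le m\le M).$$
Then $B_m(\hat x)\subset D_m(x)$ and $r_m(\hat x)\le2r_m(x)$ for all $m$. Put $\nu_x\equiv\mu^{B_M(\hat x)}$, which is supported within distance $3r_M(x)$ of $x$.

Let $o$ minimize $r_0$. Use Lemma 7(a) to pass from $B_M(\hat x)$ through $B_{M-1}(\hat x),\dots,B_0(\hat x)$. Then use Lemma 7(b) to pass to $B_0(o)$, which lies in $3B_0(\hat x)$ by (2). The resulting field satisfies
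$$|v_x|\le C\Gamma\sqrt n\sum_{m=0}^Mb_m(x)A^{m/2}1_{D_m(x)}.$$
Since $p>2$ and $A^M\le n$, the triangle inequality gives
$$\|v_x\|_p\le C\Gamma n^{1-1/p}S(x). \tag{22}$$

Put $\tilde b_l\equiv\sum_{m\le l}A^{(m-l)/2}b_m$, so that $\sum_l\tilde b_l^2\le CS^2$. The sets $D_m(x)$ decrease in $m$, and therefore
$$|v_x|^2\le C\Gamma^2n\sum_l\tilde b_l(x)^2\,\frac{1_{D_l(x)}}{\mu(D_l(x))}.$$
Let $V(y)\equiv n^{-1}\int|v_x(y)|^2\,d\mu(x)$, and let $\mathcal Mh(x)\equiv\sup_r\int|h|\,d\mu^{B(x,r)}$ be the centered maximal function. For $h\ge0$ the last display implies
$$\int Vh\,d\mu\le C\Gamma^2\int S^2\,\mathcal Mh\,d\mu.$$
For any Radon measure on $\mathbb R^d$ and any $t>1$, the operator $\mathcal M$ is bounded on $L^t$ with a bound depending only on $t$ and $d$ (Mattila, 1995, Theorem 2.19). By duality,
$$\|V\|_{p/2}\le C_{p,d}\Gamma^2\|S\|_p^2. \tag{23}$$
Apply (5) to $\xi_i=v_{X_i}(y)$ and integrate in $y$. The two terms are bounded by (23) and (22). This gives (14) with a constant $C_{p,d}$. $\square$

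### 6.4 Proofs of the remaining results

**Proof of Proposition 1.** (i) Let $B=(a,b)$ have length $2r$, let $x_0$ be a median of $\mu^B$, and put $h(x)\equiv\min\{F(x)-F(a),F(b)-F(x)\}$. By Fubini's theorem,
$$\int_B|g-g(x_0)|\,d\mu\le\int_B|g'|\,h\,dx.$$
Let $\gamma=\max\{1,1-s^*\}$. By Proposition 2 and Theorem 3(iii) of Laha, Miao and Wellner (2021), $f/F^\gamma$ is nonincreasing on $\{0<F<1\}$.

If $h(x)>0$, take the smallest $y\in(x,b]$ with $F(y)-F(x)=h(x)/\gamma$. On $[x,y)$ we have $F\le(1+1/\gamma)F(x)$, and hence $f\le ef(x)$. Thus $h(x)\le2e\gamma rf(x)$, as required.

(ii) If $d=1$ and $f$ is unimodal, then $f\le f(x)$ on one side of $x$, so $h\le2rf$.

For $d\ge2$ we use the following theorem of Chandrasekaran, Deshpande and Vempala (2009). If $\pi$ has a $(-1/(d-1))$-concave density with support of diameter $\delta$, then every measurable partition $U_1,U_2,U_3$ of $\mathbb R^d$ satisfies
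$$\pi(U_3)\ge\delta^{-1}\operatorname{dist}(U_1,U_2)\min\{\pi(U_1),\pi(U_2)\}.$$
This applies to $\pi=\mu^B$ with $\delta\le2r$, and shows that its Cheeger constant is at least $1/(2r)$. By the co-area inequality (Bobkov and Houdré, 1997), this is equivalent to $\int|g-\operatorname{med}g|\,d\pi\le2r\int|\nabla g|\,d\pi$.

(iii) This is immediate from Definition 2. $\square$

**Proof of Corollary 3.** Write $v=\mu(B(x,r))$ and $N(v)=\#\{2\le k\le n+1:v\le1/k\}$. Then
$$\sum_{k\le n}\mathbb E\Delta_k^2=\int\!\!\int_0^\infty2r\sum_{k=1}^n(1-v)^k\,dr\,d\mu(x),\qquad n\|R_n\|_2^2=\int\!\!\int_0^\infty2rN(v)\,dr\,d\mu(x).$$
For $v\le1/2$, both $N(v)$ and $\sum_k(1-v)^k$ are of order $\min\{n,1/v\}$. For $v>1/2$ we have $N(v)=0$ and $\sum_k(1-v)^k\le2(1-v)$. By (2), this range contributes at most $2\mathbb E|X_1-X_2|^2\le8n\|R_n\|_2^2$ to the first integral. The two quantities are therefore comparable, and Theorem 2 applies. $\square$

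In the last two proofs, constants may depend on $\mu$.

**Proof of Corollary 4.** Write $f=e^{-U}$, and translate so that $U$ is bounded on some ball $B(0,\varepsilon)$. Let $\Lambda_t\equiv\{U\le t\}$ and $v(t)\equiv\operatorname{vol}\Lambda_t$. By convexity $\Lambda_{2t}\subset3\Lambda_t$ for large $t$, where dilations are about the origin. So $v(2t)\le3^dv(t)$.

Fix a large $k$, and put $t=\log k$ and $Q(x)=Q_x(1/k)$. We claim that
$$\int Q^d\,d\mu\asymp v(\log k)/k. \tag{24}$$

For the lower bound, note that $|U|\le t/2$ on $\frac12\Lambda_{t/2}+B(0,\varepsilon/2)$. By convexity $U$ is $Ct$-Lipschitz on $\frac12\Lambda_{t/2}+B(0,\varepsilon/4)$. For $x\in\frac12\Lambda_{t/2}$ the radius $r=c(kf(x))^{-1/d}$ is at most $ck^{-1/(2d)}$, so $f\le2f(x)$ on $B(x,r)$. For small $c$ this gives $Q(x)\ge r$. Integrating over $\frac12\Lambda_{t/2}$ proves the lower bound.

For the upper bound, note that $|x-y|<Q(x)/3$ implies $x\in B(y,Q(y))$, a ball of mass $1/k$. Write $Q(x)^d$ as a constant times $\operatorname{vol}B(x,Q(x)/3)$. Fubini's theorem gives
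$$\int_{\Lambda_{2t}\cap\{Q\le1\}}Q^d\,d\mu\le\frac Ck\operatorname{vol}\big(\Lambda_{2t}+B(0,1)\big)\le\frac{Cv(t)}k.$$
Also $\mu(\Lambda_{2t}^c)\le e^{-t}\int\sqrt f\le C/k$. Hence $\int_{\{Q\le1\}}Q^d\,d\mu\le Cv(t)/k$.

A log-concave $\mu$ satisfies $\int|g-\operatorname{med}g|\,d\mu\le C\int|\nabla g|\,d\mu$ for locally Lipschitz $g$ (Bobkov, 1999). For large $k$ the 1-Lipschitz function $\psi=(Q-\frac12)_+$ has median $0$. Taking $g=\psi^d$ and using Hölder's inequality gives $\int\psi^d\,d\mu\le C\mu(Q>\frac12)$. Taking $g=\min\{\psi,\frac12\}$ gives $\mu(Q>1)\le C\mu(\frac12<Q\le1)$. Together these show that
$$\int_{\{Q>1\}}Q^d\,d\mu\le C\int_{\{Q\le1\}}Q^d\,d\mu,$$
and (24) follows.

For $d=2$, summing (24) over $k$ gives $n\|R_n\|_2^2\asymp v(\log n)\log n$; the range $\sqrt n\le k\le n$ gives the lower bound. For $d\ge3$, combine (24) with
$$\|Q_\cdot(1/(n+1))\|_d^2\le\|R_n\|_d^2\le\frac1n\sum_{k=2}^{n+1}\|Q_\cdot(1/k)\|_d^2$$
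to get $\|R_n\|_d^d\asymp v(\log n)/n$. Now apply (4). $\square$

**Proof of Corollary 5.** By Example 2, $\Gamma(\mu)<\infty$. Put $t=1+|x|$. For $r\le t/2$ we have $\mu(B(x,r))\asymp r^dt^{-d-a}$, and also $Q_x(1/2)\le Ct$. Hence
$$Q_x(1/k)\asymp t\min\{1,(t^a/k)^{1/d}\},\qquad k\ge2.$$
With $N=nt^{-a}$, summing over $k$ gives $R_n(x)\asymp t$ if $N\le1$, and $R_n(x)\asymp tN^{-1/\bar d}L(N)^{1/2}$ if $N\ge1$. Therefore
$$\int R_n^p\,d\mu\asymp n^{-1+p/a}+n^{-p/\bar d}\int_1^{n^{1/a}}t^{a(p/p_0-1)}L(nt^{-a})^{p/2}\,\frac{dt}t.$$
The last integral is of order $L(n)^{p/2}$ if $p<p_0$, of order $L(n)^{p/2}\log n$ if $p=p_0$, and of order $n^{p/p_0-1}$ if $p>p_0$. Theorem 2 completes the proof. $\square$

## References

Ajtai, M., Komlós, J. and Tusnády, G. (1984). On optimal matchings. *Combinatorica* 4, 259–264.

Ambrosio, L., Gigli, N. and Savaré, G. (2008). *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser.

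Ambrosio, L., Stra, F. and Trevisan, D. (2019). A PDE approach to a 2-dimensional matching problem. *Probab. Theory Related Fields* 173, 433–477.

Armegioiu, V., Goldman, M., Grotto, F. and Trevisan, D. (2026). Exact asymptotics for the 2D Euclidean random matching problem. arXiv:2609.08717.

Blumenthal, R. M. and Getoor, R. K. (1960). Some theorems on stable processes. *Trans. Amer. Math. Soc.* 95.

Bobkov, S. G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. *Ann. Probab.* 27.

Bobkov, S. G. and Houdré, C. (1997). Isoperimetric constants for product probability measures. *Ann. Probab.* 25.

Bobkov, S. G. and Ledoux, M. (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. *Mem. Amer. Math. Soc.* 261, no. 1259.

Borell, C. (1975). Convex set functions in $d$-space. *Period. Math. Hungar.* 6.

Caglioti, E., Goldman, M., Pieroni, F. and Trevisan, D. (2024). Subadditivity and optimal matching of unbounded samples. arXiv:2407.06352.

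Chandrasekaran, K., Deshpande, A. and Vempala, S. (2009). Sampling harmonic concave functions: the limit of convexity based isoperimetry. arXiv:0906.2448.

Csörgő, M. and Révész, P. (1978). Strong approximations of the quantile process. *Ann. Statist.* 6.

del Barrio, E., Giné, E. and Utzet, F. (2005). Asymptotics for $L_2$ functionals of the empirical quantile process, with applications to tests of fit based on weighted Wasserstein distances. *Bernoulli* 11.

Dümbgen, L., Kolesnyk, P. and Wilke, R. A. (2017). Bi-log-concave distribution functions. *J. Statist. Plann. Inference* 184.

Fournier, N. and Guillin, A. (2015). On the rate of convergence in Wasserstein distance of the empirical measure. *Probab. Theory Related Fields* 162.

Goldman, M., Huesmann, M. and Otto, F. (2021). Quantitative linearization results for the Monge–Ampère equation. *Comm. Pure Appl. Math.* 74.

Hajłasz, P. (1996). Sobolev spaces on an arbitrary metric space. *Potential Anal.* 5.

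Laha, N., Miao, Z. and Wellner, J. A. (2021). Bi-$s^*$-concave distributions. *J. Statist. Plann. Inference* 215. arXiv:2006.03989.

Ledoux, M. (2017). On optimal matching of Gaussian samples. *Zap. Nauchn. Sem. POMI* 457.

Ledoux, M. and Zhu, J.-X. (2021). On optimal matching of Gaussian samples III. *Probab. Math. Statist.* 41.

Mattila, P. (1995). *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge University Press.

Mettu, R. R. and Plaxton, C. G. (2003). The online median problem. *SIAM J. Comput.* 32.

Móricz, F. (1976). Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* 35.

Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.* 24.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22.

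Steele, J. M. (1989). Cost of sequential connection for points in space. *Oper. Res. Lett.* 8.

Stein, E. M. (1970). *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*. Princeton University Press.

Talagrand, M. (2018). Scaling and non-standard matching theorems. *C. R. Math.* 356.

Weed, J. and Bach, F. (2019). Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. *Bernoulli* 25.
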